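\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Gr}{Gr}

\title{Singularities of Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the variety of a Gaussian Bayesian network need not be normal or Cohen--Macaulay, disproving both parts of a conjecture of Sullivant. Normality fails on six vertices and the Cohen--Macaulay property on seven. Both also fail for decomposable models, where even the normalization need not be Cohen--Macaulay. We prove that all three failures occur for almost all graphs, directed or undirected.
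\end{abstract}

\maketitle

\section{Introduction}

Many varieties arising in applications are known only through a parameterization, and it is difficult to extract their equations and invariants from it. Normality and the Cohen--Macaulay property make this task much easier. They exclude embedded components in hypersurface sections, and they allow one to check many statements in codimension one. Determinantal varieties \cite{HE71} and normal toric varieties \cite{Hoc72} have both properties, and these two classes account for many of the well understood models of algebraic statistics.

In this work, we study Gaussian graphical models \cite{Lau96}. A graph $G$ on $n$ vertices, either undirected or directed and acyclic, determines a family of $n\times n$ covariance matrices. Its Zariski closure is an irreducible cone $V_G$ in the space of complex symmetric matrices; the definitions are recalled in Section~\ref{sec:prelim}. A directed model is also called a \emph{Gaussian Bayesian network}. Sullivant made the following conjecture in \cite{Sul08}.
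\begin{quote}
\emph{For every directed acyclic graph $G$, the coordinate ring $\C[V_G]$ is normal and Cohen--Macaulay.}
\end{quote}
He proved it for trees and checked it by computer for graphs with at most five vertices.

We show that the conjecture and its undirected analog are false, and that they fail for almost every graph.
\begin{itemize}
\item There is a network on six vertices which is not normal, and one on seven vertices which is not Cohen--Macaulay. By the computation just mentioned, six is the least possible number. See Theorem~\ref{thm:small}.
\item There is a decomposable model on nine vertices which is neither normal nor Cohen--Macaulay, and one on eleven vertices whose normalization is not Cohen--Macaulay. These models are both directed and undirected. See Theorem~\ref{thm:decomposable}. The conjecture also fails for networks in which every vertex has at most two parents; see Corollary~\ref{cor:twoparents}.
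\item For almost all graphs $G$, directed or undirected, $V_G$ is not normal, and neither $V_G$ nor its normalization is Cohen--Macaulay. In fact, every singularity of an undirected model occurs in almost all undirected models. See Theorem~\ref{thm:undirected} and Theorem~\ref{thm:directed}.
\end{itemize}

Earlier structural results concern special families. Certain directed models are identified with matrix Schubert varieties in \cite{FRS16}. The geometry of undirected models is the subject of \cite[Question 1]{SU10}, and the models of block graphs are toric by \cite{MS21}. An undirected model is obtained by inverting a linear space of symmetric matrices. For linear spaces of diagonal matrices, this operation always gives a Cohen--Macaulay variety \cite{PS06}.

Our singular points arise when some of the variables are rescaled to zero. Near such a point, $V_G$ is a family of cones over the fibers of the map which forgets these variables. For our decomposable models, the fibers are intersections of affine spaces of matrices with a determinantal variety. It is known in statistics that a model with hidden variables can have finite fibers with more than one point. For three factors and six variables this goes back to Wilson and Worcester \cite{WW39}; see \cite{DSS07} for the algebra of factor models, and \cite{LDH16,BDSW22} for identifiability in networks with hidden sources. We turn such fibers into singularities of the fully observed model, using the connectedness principle of Hartshorne \cite{Har62} and the collapsing of vector bundles in the sense of Kempf \cite{Kem76}.

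\section{Preliminaries}\label{sec:prelim}

Varieties are complex, reduced and irreducible. Let $\bbS^n$ be the space of symmetric $n\times n$ matrices. We write $\Sigma_P$ for the principal submatrix of $\Sigma=(\sigma_{ij})$ on a set $P$.

A \emph{directed graph} is a graph on an ordered vertex set, usually $[n]=\{1,\dots,n\}$, whose edges $i\to j$ satisfy $i<j$. Let $\pa(j)$ be the set of parents of $j$. The variety $V_G\subseteq\bbS^n$ is the closure of the image of
\[
\varphi_G(\Lambda,\omega)=(\Id-\Lambda)^{-\top}\diag(\omega)(\Id-\Lambda)^{-1},
\]
where $\omega\in\C^n$, and $\Lambda=(\lambda_{ij})$ has $\lambda_{ij}=0$ unless $i\to j$. This is the covariance matrix of variables $\xi_j=\sum_i\lambda_{ij}\xi_i+\varepsilon_j$ with uncorrelated errors $\varepsilon_j$ of variance $\omega_j$. Equivalently,
\begin{equation}\label{eq:recursion}
\sigma_{ij}=\sum_{k\in\pa(j)}\sigma_{ik}\lambda_{kj}\quad(i<j),\qquad
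\sigma_{jj}=\omega_j+\sum_{k,l\in\pa(j)}\lambda_{kj}\sigma_{kl}\lambda_{lj}.
\end{equation}
In particular, $\Lambda$ and $\omega$ are rational functions on $V_G$.

If $G$ is undirected, let $L_G\subseteq\bbS^n$ be the space of matrices whose $(i,j)$ entry vanishes whenever $i\ne j$ are not adjacent. Then $V_G$ is the closure of the set of inverses of invertible elements of $L_G$. In both settings, $V_G$ is invariant under \emph{rescaling a vertex}, that is, multiplying the corresponding row and column by a scalar.

Suppose that $G$ is directed and every $\pa(j)$ is a clique. If $u_j$ is the $j$-th column of $\Id-\Lambda$, then $\varphi_G(\Lambda,\omega)^{-1}=\sum_j\omega_j^{-1}u_ju_j^\top$ has the zero pattern of the underlying undirected graph. The directed and the undirected variety have the same dimension, so they coincide. Such a model is called \emph{decomposable}.

Given a partition of the vertices into sets $A$ and $H$, a matrix with $\det\Sigma_A\ne0$ can be written uniquely as
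\begin{equation}\label{eq:schur}
\Sigma=\begin{pmatrix}\Sigma_A&\Sigma_AT\\ T^\top\Sigma_A&\Sigma'+T^\top\Sigma_AT\end{pmatrix},
\end{equation}
and $(\Sigma_A,T,\Sigma')$ are coordinates on this open set. Suppose that $G$ is directed, that $A$ precedes $H$, and that $\Sigma=\varphi_G(\Lambda,\omega)$. Then $\Sigma_A$ and $\Sigma'$ are given by the parameterizations of the two induced subgraphs, and
\begin{equation}\label{eq:T}
T=\Lambda_{AH}(\Id-\Lambda_{HH})^{-1}.
\end{equation}

\begin{lemma}\label{lem:minor}
In \eqref{eq:schur}, let $\Sigma_A=\Id$, fix $\Sigma'$, and let $T_k$, $k\in A$, be the rows of $T$. Let $P$ be a set of vertices. If at least $|H|$ of the rows $T_k$ with $k\notin P$ are chosen generally, then $\Sigma_P$ is invertible.
\end{lemma}
\begin{proof}
We have $\det\Sigma_P=\det\bigl(\Sigma'+\sum_{k\in A\setminus P}T_k^\top T_k\bigr)_{P\cap H}$. Every symmetric matrix of size $|H|$ is a sum of $|H|$ matrices of the form $T_k^\top T_k$.
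\end{proof}

\begin{lemma}\label{lem:sink}
Let $G$ be a directed graph on $[n]$ and let $G'$ be its restriction to $[n-1]$. The open subset $\{\det\Sigma_{\pa(n)}\ne0\}$ of $V_G$ is the product of the corresponding open subset of $V_{G'}$ with an affine space. In particular, $V_G$ is smooth at $\Id$.
\end{lemma}
\begin{proof}
Where $\Sigma_{\pa(n)}$ is invertible, \eqref{eq:recursion} expresses the $\lambda_{kn}$ and $\omega_n$ as regular functions of $\Sigma$. Conversely, these parameters and $\Sigma_{[n-1]}$ determine $\Sigma$ polynomially. The last assertion follows by induction.
\end{proof}

\subsection{Small modifications}

We detect bad singularities with the following standard consequence of the theory of depth. Part (i) is a form of the principle of \cite{Har62}.

\begin{lemma}\label{lem:small}
Let $\pi:X\to W$ be a proper birational morphism of varieties. Let $Z\subset W$ be closed, let $e$ be the codimension of $\pi^{-1}(Z)$ in $X$, and let $w\in Z$.
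\begin{enumerate}
\item[(i)] Suppose that $e\ge2$, that $\pi$ is an isomorphism over $W\setminus Z$, and that $\pi^{-1}(w)$ is disconnected. Then some localization of $\cO_{W,w}$ has dimension at least $e$ and depth at most $1$. In particular, $W$ is neither normal nor Cohen--Macaulay at $w$.
\item[(ii)] Suppose that $e\ge3$, that $X$ is normal, that $\pi$ is finite over $W\setminus Z$, and that $(R^1\pi_*\cO_X)_w\ne0$. Then the normalization of $W$ is not Cohen--Macaulay at some point over $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The codimension of $Z$ is at least $e$. Replace $W$ by the spectrum of $\cO_{W,w}$.

For (i), suppose that all local rings at points of $Z$ have depth at least $2$. Then regular functions on $W\setminus Z$ extend to $W$, so $\pi_*\cO_X=\cO_W$. By Zariski's connectedness theorem, $\pi^{-1}(w)$ is connected, a contradiction. The last assertion follows because normal rings and Cohen--Macaulay rings satisfy Serre's condition $S_2$.

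For (ii), let $W'$ be the normalization and $Z'$ the preimage of $Z$. The map $X\to W'$ is finite and birational over $W'\setminus Z'$, hence an isomorphism there. Since $X$ is normal and $e\geq 2$, restriction gives an injection
\[
0\ne H^1(X,\cO_X)\hookrightarrow H^1(W'\setminus Z',\cO_{W'})=H^2_{Z'}(W',\cO_{W'}).
\]
The last group vanishes if $W'$ is Cohen--Macaulay, because $Z'$ has codimension at least $3$.
\end{proof}

\section{Small networks}

Let $G_5$ be the directed graph on $[5]$ with edges
\[
1\to3,\qquad 2\to3,\qquad 3\to4,\qquad 1\to5,\qquad 2\to5.
\]
Let $G_6$ be obtained by adding a vertex $0$ which is a parent of $1,\dots,5$. Let $G_7$ be obtained from $G_6$ by adding a vertex $6$ whose only parent is $0$.

\begin{theorem}\label{thm:small}
The variety $V_{G_6}$ is not normal. The variety $V_{G_7}$ is neither normal nor Cohen--Macaulay.
\end{theorem}

The proof rests on a description of the fibers of the map which forgets the vertex $0$.

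\begin{lemma}\label{lem:four}
For general $Y\in\bbS^5$, there are exactly four vectors $x\in\C^5$ such that $Y-xx^\top$ is in the image of $\varphi_{G_5}$. They have the form $\pm x',\pm x''$, with $x',x''$ linearly independent.
\end{lemma}
\begin{proof}
We write out \eqref{eq:recursion} for $Y-xx^\top$. Put $\lambda=\lambda_{34}$ and $\mu=x_4-\lambda x_3$, and define $a=a(\lambda)\in\C^4$ by
\[
a_i=y_{i4}-\lambda y_{i3}\quad(i=1,2,3),\qquad a_4=a_1a_2/y_{12}+\lambda a_3.
\]
The condition at vertex $4$ is $\mu x_i=a_i$ for $i\le3$. For general $Y$, it forces $\mu\ne0$. The condition at vertex $2$ is $x_1x_2=y_{12}$. Together, they are equivalent to
\begin{equation}\label{eq:mu}
\mu^2=a_1a_2/y_{12},\qquad (x_1,\dots,x_4)=a/\mu.
\end{equation}
Let $y_j\in\C^4$ consist of the first four entries of the $j$-th column of $Y$. The condition at vertex $5$ is
\begin{equation}\label{eq:five}
y_5=\lambda_{15}y_1+\lambda_{25}y_2+(x_5-\lambda_{15}x_1-\lambda_{25}x_2)\,a/\mu.
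\end{equation}
Hence $\lambda$ is a root of $f(\lambda)=\det(y_1,y_2,y_5,a(\lambda))$, a polynomial of degree at most $2$.

Conversely, let $\lambda$ be a root at which $a_1a_2\ne0$ and $y_1,y_2,a$ are independent. Then \eqref{eq:mu} and \eqref{eq:five} determine $x$ up to sign. The condition at vertex $3$ can be solved provided that $y_{11}\ne x_1^2$ and $y_{22}\ne x_2^2$.

It remains to see that $f$ has two distinct roots satisfying these open conditions, and that the two vectors $a$ are independent. One example suffices. Take $y_{12}=y_{14}=y_{24}=y_{35}=1$ and $y_{33}=-1$, and let the other entries on or above the diagonal be zero. Then $a=(1,1,\lambda,1+\lambda^2)$, $f=\pm(\lambda^2-1)$ and $x_1^2=x_2^2=1$, and all the conditions hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Over a dense open set $B\subseteq\bbS^5$, the pairs $(Y,x)$ of Lemma~\ref{lem:four} form a finite \'etale cover $\cD\to B$ of degree $4$. It is irreducible, being the image of an open subset of the affine space of triples $(\Lambda,\omega,x)$. The double cover $\cD/\pm$ embeds as a closed subvariety of $B\times\PP^4$. Let $\ell$ be the tautological line bundle on it, with fiber $\C x$.

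Apply \eqref{eq:schur} and \eqref{eq:T} with $A=\{0\}$, and write $\sigma_{00}=t^2$. The general points of $V_{G_6}$ and $V_{G_7}$ are
\[
\begin{pmatrix}t^2&tx^\top\\ tx&Y\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}t^2&tx^\top&t\tau\\ tx&Y&\tau x\\ t\tau&\tau x^\top&s\end{pmatrix},
\]
where $(Y,x)\in\cD$ and $t,\tau,s$ are free. These matrices are unchanged if $x,t,\tau$ change sign simultaneously. Therefore they define morphisms $\pi$ from the total spaces of $\ell$ and of $\ell\oplus\ell\oplus\cO$ to the open subsets $\{Y\in B\}$ of the two models.

These morphisms are finite, because their composites with the projections to $(Y,tx)$ and to $(Y,tx,\tau x,s)$ are finite. A nonzero vector $tx$ or $\tau x$ determines the point of $\cD/\pm$. So $\pi$ is an isomorphism away from the locus $Z$ given by $tx=0$ in the first case, and by $tx=\tau x=0$ in the second. Over $Z$, its fibers have two points.

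A finite birational morphism onto a normal variety is an isomorphism, so $V_{G_6}$ is not normal. For $G_7$, the preimage of $Z$ has codimension $2$, and Lemma~\ref{lem:small}(i) applies.
\end{proof}

\section{Decomposable models}\label{sec:decomposable}

Let $m\in\{3,4\}$ and $p=m+3$. Let $D_m$ be the directed graph on the vertices $c_1,\dots,c_m,s_1,\dots,s_p$ with edges
\[
c_i\to c_j\quad(i<j\le m),\qquad c_i\to s_i\quad(i\le m),\qquad c_i\to s_j\quad(i\le m<j).
\]
All sets of parents are cliques, so the model is decomposable. The graph $D_3$ has nine vertices and $D_4$ has eleven.

\begin{theorem}\label{thm:decomposable}
The variety $V_{D_3}$ is neither normal nor Cohen--Macaulay. The normalization of $V_{D_4}$ is not Cohen--Macaulay.
\end{theorem}

Forgetting the vertices $c_i$ leads to the following problem: given $Y\in\bbS^p$, find the matrices of corank $3$ in the affine space $\{Y-\diag(\omega)\}$. We compactify this space to a product of lines inside a Grassmannian; see \cite{AB16,GGK26} for compactifications of this kind.

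Equip $\C^p\oplus\C^p$ with the standard symplectic form, and let $\cL_Y=\{(x,Yx)\}$. The map $Y\mapsto\cL_Y$ is an open embedding of $\bbS^p$ into the Lagrangian Grassmannian. For $\omega\in(\PP^1)^p$, let $\cS_\omega$ be the Lagrangian subspace spanned by the vectors $(e_j,\omega_je_j)$, where the $j$-th vector is read as $(0,e_j)$ if $\omega_j=\infty$. Define
\[
\cC=\{(Y,\omega)\in\bbS^p\times(\PP^1)^p:\dim(\cL_Y\cap\cS_\omega)\ge3\}.
\]
Let $N\subseteq\C^p$ be the isomorphic image of $\cK=\cL_Y\cap\cS_\omega$ under the first projection. For finite $\omega$, this is the kernel of $M=Y-\diag(\omega)$.

We recall that the Lagrangian subspaces meeting a fixed one in dimension at least $k$ form an irreducible variety of codimension $\binom{k+1}2$. It is smooth where the intersection $\cK$ has dimension exactly $k$, with normal space $S^2\cK^*$; see \cite{FP98}. Since $\mathrm{SL}_2^{\,p}$ acts transitively on the subspaces $\cS_\omega$, it follows that $\cC$ is irreducible of codimension $6$. It is smooth with normal bundle $S^2\cK^*$ where $\dim\cK=3$.

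\begin{lemma}\label{lem:fibers}
There is a dense affine open set $B\subseteq\bbS^p$ over which $\cC_B\to B$ is smooth and surjective, $\dim\cK=3$, and the following statements hold.
\begin{enumerate}
\item[(i)] If $m=3$, then $\cC_B\to B$ is finite of degree at least $2$. For every $j$, the coordinate $\omega_j$ is finite on $\cC_B$, and $(Y,\omega_j):\cC_B\to B\times\C$ is a closed embedding.
\item[(ii)] If $m=4$, then every component of every fiber is a curve of genus one on which no $\omega_j$ is constant.
\item[(iii)] The map $(Y,N):\cC_B\to B\times\Gr(3,p)$ is a closed embedding.
\end{enumerate}
\end{lemma}
\begin{proof}
The locus $\dim\cK\ge4$ has codimension $10>p$, so it does not dominate $\bbS^p$. Consider a point with finite $\omega$ and $\dim N=3$, and let $w_1,\dots,w_p\in N^*$ be the restrictions of the coordinates. The tangent space to the fiber consists of the diagonal quadratic forms vanishing on $N$, that is, of the linear relations among $w_1^2,\dots,w_p^2$.

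If $N$ is general, any six of these squares form a basis of $S^2N^*$, because six general points of the plane do not lie on a conic. The tangent space then has the expected dimension $p-6$, and $\cC\to\bbS^p$ is smooth at the point. So this proper map is surjective. By generic smoothness, it is smooth over a dense open set $B$, which we shrink as needed.

Let $m=3$, and let $P$ be the orthogonal projector onto a general real $3$-dimensional subspace of $\mathbb R^6$. Both $P$ and $P-\Id$ have a general kernel of dimension $3$. Hence $\cC\to\bbS^6$ is \'etale at two distinct points over $P$, and its degree is at least $2$.

Given $j\ne k$, call the other four indices $a,b,c,d$. The minor of $M$ with rows $k,j,a,b$ and columns $k,j,c,d$ vanishes on $\cC$. It involves no $\omega_i$ except $\omega_j$ and $\omega_k$. The coefficient of $\omega_k$ is a $3\times3$ minor, which is nonzero for a general symmetric matrix of rank $3$. Thus $\omega_k$ is a rational function of $(Y,\omega_j)$. So $(Y,\omega_j)$ is birational onto its image, and (i) holds after shrinking $B$.

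Let $m=4$. For general $N$, the relation among the seven squares has no zero coefficient. Every component of a general fiber $C$ contains such a point, so no $\omega_j$ is constant on it. The symplectic form gives an exact sequence of vector bundles on $C$,
\[
0\to\cK\to\cS\to\cL_Y^*\otimes\cO_C\to\cK^*\to0.
\]
Therefore $(\det\cK^*)^{2}=\det\cS^*=\cO_C(1,\dots,1)$. The normal bundle of $C$ in $(\PP^1)^7$ has determinant
\[
\det S^2\cK^*=(\det\cK^*)^{4}=\cO_C(2,\dots,2).
\]
By adjunction, the canonical bundle of $C$ is trivial. This proves (ii).

For (iii), consider the linear map $N\to\C^2$ given by $x\mapsto(x_j,(Yx)_j)$. Its image lies in the line corresponding to $\omega_j$. If the map were zero, the fiber would contain the projective line obtained by varying $\omega_j$, contrary to (i) and (ii). So its image equals that line, and $\omega$ is recovered from $(Y,N)$, locally by regular maps. Hence the proper map $(Y,N)$ is injective and unramified, and so it is a closed embedding.
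\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposable}]
Shrink $B$ so that no entry of $Y$ vanishes on it. Let $S=\{s_1,\dots,s_p\}$, and let $V^\circ\subseteq V_{D_m}$ be the affine open set where $Y=\Sigma_S$ lies in $B$.

At a general point of the model, the block on the vertices $c_i$ is a general symmetric matrix $Q$. Let $\Theta=(\lambda_{c_is_j})$. Its first $m$ columns form a diagonal matrix, which we write as $\diag(1/t_1,\dots,1/t_m)$. The off-diagonal block of $\Sigma$ is $Q\Theta$, and
\[
Y=M+\diag(\omega),\qquad M=\Theta^\top Q\Theta,
\]
where now $\omega_j$ stands for $\omega_{s_j}$. We have $Q_{ij}=t_it_jM_{ij}$ and $(Q\Theta)_{ij}=t_iM_{ij}$. These formulas recover $(Q,\Theta)$ from a general $t$ and a general $M$ of rank $m$. Hence $V_{D_m}$ is birational to $\cC\times\C^m$.

Put $z_i=t_i(y_{ii}-\omega_i)$. The remaining entries of $\Sigma$ are
\begin{equation}\label{eq:entries}
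\sigma_{c_is_i}=z_i,\qquad \sigma_{c_ic_i}=t_iz_i,\qquad
\sigma_{c_is_j}=t_iy_{ij},\qquad \sigma_{c_ic_j}=t_it_jy_{ij}\qquad(j\ne i).
\end{equation}
So $t_i$ and $z_i$ are regular on $V^\circ$, and $(Y,t,z)$ embeds $V^\circ$ as a closed subvariety of $B\times\C^{2m}$.

Let $\ell_i\subset\cO^2$ be the line bundle on $\cC_B$ spanned by $(1,y_{ii}-\omega_i)$, or by $(0,1)$ where $\omega_i=\infty$. Let $X$ be the total space of $\ell_1\oplus\dots\oplus\ell_m$. It is smooth, and forgetting $\omega$ gives a proper birational morphism
\[
\pi:X\to V^\circ.
\]
Let $Z=\{t=z=0\}\simeq B$. Its preimage is the zero section $\cC_B$, which has codimension $m$. Outside $Z$, some pair $(t_i,z_i)$ is nonzero and determines $\omega_i$.

If $m=3$, Lemma~\ref{lem:fibers}(i) shows that $\pi$ is an isomorphism outside $Z$ and has disconnected fibers over $Z$. We conclude by Lemma~\ref{lem:small}(i).

If $m=4$, Lemma~\ref{lem:fibers}(ii) shows that $\pi$ is finite outside $Z$. Restriction to the zero section is a surjection of $\C[V^\circ]$-modules
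\[
H^1(X,\cO_X)\to H^1(\cC_B,\cO_{\cC_B}),
\]
since pullback along $X\to\cC_B$ is a right inverse. The target is a projective $\C[B]$-module of positive rank. So $R^1\pi_*\cO_X$ is nonzero at every point of $Z$, and we conclude by Lemma~\ref{lem:small}(ii).
\end{proof}

A directed graph in which every vertex has at most one parent is a forest, so the conjecture holds for it by \cite{Sul08}. This bound on the number of parents is sharp.

\begin{corollary}\label{cor:twoparents}
There is a directed graph $G$ on twelve vertices, each with at most two parents, such that $V_G$ is neither normal nor Cohen--Macaulay.
\end{corollary}
\begin{proof}
Start from $D_3$. For $j=4,5,6$, replace the edges $c_1\to s_j$ and $c_2\to s_j$ by $c_1\to g_j$, $c_2\to g_j$ and $g_j\to s_j$, where $g_j$ is a new vertex. Substituting the equation for $g_j$ into the one for $s_j$ shows that forgetting the new vertices maps $V_G$ dominantly to $V_{D_3}$.

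Let $W$ be the preimage of $V^\circ$. Let $X'\subseteq W\times_B\cC_B$ be the closure of the graph of the induced rational map $W\dashrightarrow\cC_B$. Then $X'\to W$ is finite, and it is an isomorphism outside $\{t_1=t_2=t_3=0\}$.

We have $\sigma_{c_ig_j}=t_i\sigma_{s_ig_j}$. Together with \eqref{eq:entries}, this shows that $X'$ is embedded by $t$, $\omega$, and the submatrix of $\Sigma$ on the vertices other than the $c_i$. In these coordinates, rescaling $c_i$ only rescales $t_i$. Hence $X'$ is a product with the space $\C^3$ of the $t_i$, and $\{t=0\}$ has codimension $3$ in $X'$.

Rescaling all the $c_i$ and $g_j$ to zero does not change $(Y,\omega)$. So the fiber of $X'$ over the block matrix $\diag(0,Y)$ is the whole fiber of $\cC_B$ over $Y$. It is disconnected, and Lemma~\ref{lem:small}(i) applies.
\end{proof}

\section{Random graphs}

In this section, $G$ is chosen uniformly among the $2^{\binom n2}$ graphs on $[n]$. In the directed case, each edge points to its larger endpoint. We look for a given graph inside $G$, placed so that the other vertices do not remove its singularities. We use the same letter for an induced subgraph and for its set of vertices.

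\subsection{Undirected graphs}

We say that \emph{the singularities of $V$ occur in $W$} if, for every $v\in V$, some point $(v,u)$ of a product $V\times\C^N$ has a Zariski open neighborhood isomorphic to an open subset of $W$.

\begin{theorem}\label{thm:undirected}
Let $H$ be a fixed undirected graph. With probability tending to $1$ as $n\to\infty$, the singularities of $V_H$ occur in $V_G$. In particular, with probability tending to $1$, the variety $V_G$ is not normal, and neither $V_G$ nor its normalization is Cohen--Macaulay.
\end{theorem}

We first give a deterministic criterion.

\begin{lemma}\label{lem:transfer}
Let $H$ be an induced subgraph of $G$, and let $R$ be a clique disjoint from $H$. Suppose that every vertex of $R$ is adjacent to every vertex of $H$, and that every vertex outside $H\cup R$ has at least $|H|$ non-neighbors in $R$. Then the singularities of $V_H$ occur in $V_G$.
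\end{lemma}
\begin{proof}
Let $P=R\cup H$, and use the coordinates \eqref{eq:schur} for this partition of $P$. The condition $\Sigma^{-1}\in L_P$ only involves the block $(\Sigma^{-1})_H=\Sigma'^{-1}$. Hence $V_P\cap\{\det\Sigma_R\ne0\}$ is the product of $V_H$ with the space of pairs $(\Sigma_R,T)$.

Let $A$ be the complement of $P$. Let $U$ be the open set of symmetric matrices on $P$ whose principal submatrix on the neighbors of $a$ in $P$ is invertible for every $a\in A$. Take any $\Sigma'\in V_H$, with $\Sigma_R=\Id$ and $T$ general. By Lemma~\ref{lem:minor}, the resulting point of $V_P$ lies in $U$.

Now use \eqref{eq:schur} for the partition $A\cup P$, and call the Schur complement $\Sigma''$. If $\Sigma=K^{-1}$, then
\[
\Sigma''=K_P^{-1},\qquad T=-K_{AP}\Sigma'',\qquad \Sigma_A^{-1}=K_A-K_{AP}\Sigma''K_{AP}^\top.
\]
Let $L'$ be the linear space of pairs $(K_A,K_{AP})$ with the zero pattern of $G$. The last two formulas define a morphism $(\Sigma'',K_A,K_{AP})\mapsto(\Sigma'',T,\Sigma_A^{-1})$ on $U\times L'$. It is a closed embedding over $U$. Indeed, each row of $K_{AP}$ is recovered regularly from $\Sigma''$ and the same row of $T$, and then $K_A$ is recovered as well.

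It follows that the open subset $\{\det\Sigma_A\ne0,\ \Sigma''\in U\}$ of $V_G$ is isomorphic to an open subset of $(V_P\cap U)\times L'$. The latter contains all points with $K_A=\Id$ and $K_{AP}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undirected}]
Put $h=|H|$, and divide the first $\lfloor\sqrt n\rfloor$ vertices into blocks of size $h$. With probability $1-o(1)$, some block induces $H$; fix the first one. Next reveal the edges from this block to the last $n-\lfloor\sqrt n\rfloor$ vertices. With probability $1-o(1)$, it has $\nu\ge2^{-h-1}n$ common neighbors among them. We condition on all the edges revealed so far.

Let $r=\lfloor\frac32\log_2n\rfloor$, and let $\zeta$ be the number of $r$-cliques among these common neighbors. We use the classical second moment estimate for cliques \cite{BE76}. Two random $r$-subsets of a $\nu$-set meet in $i$ elements with probability at most $(r^2/\nu)^i$. Hence
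\[
\frac{\operatorname{Var}\zeta}{(\mathbb E\zeta)^2}\le\sum_{i=2}^r\Bigl(\frac{r^2}{\nu}\Bigr)^i2^{\binom i2}\le\sum_{i\ge2}\Bigl(\frac{r^2n^{3/4}}{\nu}\Bigr)^i=o(1),
\]
and $\zeta\ge\mathbb E\zeta/2$ with probability $1-o(1)$.

Call a clique $R$ bad if some vertex outside $H\cup R$ has fewer than $h$ non-neighbors in $R$. The relevant edges have not been revealed, and they are independent of the edges inside $R$. So a given clique is bad with probability at most $nhr^h2^{-r}=o(1)$. By Markov's inequality, there are fewer than $\mathbb E\zeta/2$ bad cliques with probability $1-o(1)$.

Thus Lemma~\ref{lem:transfer} applies with probability $1-o(1)$. For the last assertion, take for $H$ the underlying graphs of $D_3$ and $D_4$.
\end{proof}

\subsection{Directed graphs}

\begin{theorem}\label{thm:directed}
There is a constant $\epsilon>0$ such that, for large $n$, a random directed graph $G$ on $[n]$ has the following properties with probability at least $1-e^{-\epsilon n}$. The variety $V_G$ is not normal, its normalization is not Cohen--Macaulay, and
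\[
\dim\C[V_G]-\depth\C[V_G]\ge\epsilon n.
\]
\end{theorem}

Here the vertices preceding a subgraph $H$ do not contribute a smooth factor, because their covariances with $H$ detect the matrix $\Lambda$ of $H$. We account for this with a modification of $V_H$.

Let $u_j$ be the columns of $\Id-\Lambda$. For $J\subseteq H$, let $F_J\subseteq\C^H$ be the span of the $u_j$ with $j\in J$. Let
\[
\Gamma\subseteq V_H\times\prod_{J\subseteq H}\Gr(|J|,\C^H)
\]
be the closure of the graph of the rational map $\Sigma\mapsto(F_J)_J$. Let $\gamma:\Gamma\to V_H$ be the projection, and let $\tilde\gamma:\tilde\Gamma\to V_H$ be its composite with the normalization of $\Gamma$.

\begin{lemma}\label{lem:gamma}
Let $H=D_m$, and let $\Sigma_0=\diag(0,Y)$ with $Y\in B$, as in Section~\ref{sec:decomposable}. If $m=3$, then $\gamma^{-1}(\Sigma_0)$ is disconnected. If $m=4$, then $R^1\tilde\gamma_*\cO_{\tilde\Gamma}$ is nonzero at $\Sigma_0$.
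\end{lemma}
\begin{proof}
We use the notation of the proof of Theorem~\ref{thm:decomposable}, and put $\Gamma^\circ=\gamma^{-1}(V^\circ)$. We show that $\Gamma^\circ\to V^\circ$ factors through $X$.

At a general point of $\Gamma^\circ$, the space $F_S$ contains $t_iu_{s_i}=t_ie_{s_i}-e_{c_i}$ for $i\le m$. Since $t_i$ is regular, this holds at every point. So $F_S$ always surjects onto $\C^H/\C^S$, and $F_S\cap\C^S$ defines a morphism $\Gamma^\circ\to\Gr(3,p)$.

At a general point, this intersection is $\ker\Theta=\ker M=N$. By Lemma~\ref{lem:fibers}(iii), we obtain a morphism $\Gamma^\circ\to\cC_B$. Together with $(t,z)$, it gives a proper birational morphism $\Gamma^\circ\to X$ over $V^\circ$.

If $m=3$, then $\gamma^{-1}(\Sigma_0)$ surjects onto the disconnected set $\pi^{-1}(\Sigma_0)$. If $m=4$, let $f$ be the induced map from the normalization of $\Gamma^\circ$ to $X$. As $X$ is smooth, $f_*\cO=\cO_X$. The Leray spectral sequence then embeds $R^1\pi_*\cO_X$ into $R^1\tilde\gamma_*\cO_{\tilde\Gamma}$ over $V^\circ$.
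\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Fix $m\in\{3,4\}$ and put $h=2m+3$. Consider an interval $H=\{a+1,\dots,a+h\}$ with $a\ge n/2$, and let $A=[a]$. For $k\in A$, let $J_k$ be the set of vertices of $H$ which are not children of $k$. We look for an interval with three properties.
\begin{enumerate}
\item[(a)] It induces $D_m$.
\item[(b)] Every $J\subseteq H$ equals $J_k$ for at least $2^{-h-2}n$ vertices $k\in A$.
\item[(c)] For every $v>a+h$, at least $h$ vertices $k\in A\setminus\pa(v)$ have $J_k=\emptyset$.
\end{enumerate}
Disjoint intervals satisfy (a) independently, each with probability at least $2^{-\binom h2}$. The counts in (b) and (c) are binomial, with means at least $2^{-h-1}n$ and $2^{-h-2}n$. By the Chernoff bound and a union bound, outside an event of exponentially small probability, some interval satisfies (a) and all of them satisfy (b) and (c). Fix an interval with all three properties.

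By \eqref{eq:T}, the rows of $T$ are constrained only by $T_ku_j=0$ for $j\in J_k$. Accordingly, consider the vector bundle over $\Gamma$
\[
E=\bigl\{(\Sigma',(F_J)_J,T):T_k\in F_{J_k}^\perp\text{ for all }k\in A\bigr\}.
\]
Let $\rho:E\to W$ be the proper map onto its image which forgets the $F_J$. By \eqref{eq:schur} and \eqref{eq:T},
\begin{equation}\label{eq:product}
V_{A\cup H}\cap\{\det\Sigma_A\ne0\}\simeq\bigl(V_A\cap\{\det\Sigma_A\ne0\}\bigr)\times W.
\end{equation}

Let $Z\subset W$ be the closed set where, for some $J$, the rows $T_k$ with $J_k=J$ have rank less than $h-|J|$. Outside $Z$, every $F_J$ is the annihilator of these rows, so $\rho$ is an isomorphism there. The $q$-tuples of vectors which fail to span a space of dimension $d\leq q$ have codimension $q-d+1$. By (b), the set $\rho^{-1}(Z)$ therefore has codimension at least
\[
e=2^{-h-2}n-h+1
\]
in every fiber of $E\to\Gamma$, and hence in $E$. For large $n$, we have $e\ge3$.

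Choose $T^0$ with $T_k^0$ general if $J_k=\emptyset$, and $T_k^0=0$ otherwise. Then $T^0$ is a constant section of $E\to\Gamma$. The fiber of $\rho$ over $w=(\Sigma_0,T^0)\in Z$ is $\gamma^{-1}(\Sigma_0)$.

If $m=3$, this fiber is disconnected by Lemma~\ref{lem:gamma}. By Lemma~\ref{lem:small}(i), some localization of $\cO_{W,w}$ has dimension at least $e$ and depth at most $1$.

If $m=4$, let $\tilde E$ be the pullback of $E$ to $\tilde\Gamma$. It is normal, and the induced map $\tilde\rho:\tilde E\to W$ is finite outside $Z$. Restriction to the section $T^0$ is a surjection of $\C[W]$-modules
\[
H^1(\tilde E,\cO_{\tilde E})\to H^1(\tilde\Gamma,\cO_{\tilde\Gamma}).
\]
By Lemma~\ref{lem:gamma}, the sheaf $R^1\tilde\rho_*\cO_{\tilde E}$ is nonzero at $w$. By Lemma~\ref{lem:small}(ii), the normalization of $W$ is not Cohen--Macaulay at some point over $w$.

It remains to add the later vertices. Let $\Sigma_1$ be the point of \eqref{eq:product} corresponding to $(\Id,w)$, and put $\Sigma=\diag(\Sigma_1,\Id)\in V_G$. By (c) and Lemma~\ref{lem:minor}, the matrix $\Sigma_{\pa(v)}$ is invertible for every $v>a+h$. Repeated use of Lemma~\ref{lem:sink} identifies a neighborhood of $\Sigma$ in $V_G$ with a neighborhood of a point over $w$ in the product of $W$ with a smooth variety. So both conclusions about $W$ pass to $V_G$.

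Finally, the difference between dimension and depth does not increase under localization, by the Auslander--Buchsbaum formula. The case $m=3$ thus gives
\[
\dim\C[V_G]-\depth\C[V_G]\ge e-1,
\]
and it shows that $V_G$ is not normal. The case $m=4$ gives the statement on the normalization.
\end{proof}

\section{Future directions}

It remains open which graphs do give normal or Cohen--Macaulay models. Among decomposable models, trees have both properties, whereas $D_3$ has neither, and its largest cliques have size four. We do not know what happens for decomposable models whose cliques have size at most three.

Two questions concern the limits of our examples. The singular points that we exhibit on $V_{G_6}$ are crossings of two smooth branches along a divisor, and these are Cohen--Macaulay. We do not know whether some network on six vertices fails to be Cohen--Macaulay. We also do not know a graph for which $V_G$ is everywhere normal but not Cohen--Macaulay.

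\end{document}
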